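# Sharp rates for the asymptotic stochastic order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fritz proved that if the normalized cumulant-generating functions of two compactly supported steps are strictly ordered, then the two random walks are eventually stochastically ordered. His proof gives no bound on the number of steps. We prove a sharp finite-$n$ form of this theorem, which also covers non-strict inequalities. The non-strict inequalities hold if and only if the walks are ordered at every time $n$ up to a deterministic shift, of size $O(1)$ in dimension one and $O(n^{1/3})$ in each higher finite dimension. Hence a gap $\varepsilon$ gives exact dominance after $O(\varepsilon^{-1})$, respectively $O(\varepsilon^{-3/2})$, steps. All these orders are optimal. In arbitrary dimension the shift is at most $80$ times a Rademacher average, and Fritz's theorem follows in its full generality.

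## 1. Introduction

### 1.1 Known results

Let $G$ be a Hausdorff topological abelian group, preordered by a closed submonoid $G_+\neq G$. Let $u\in G_+$ be an *order unit*: every element lies below a multiple of $u$, and $[-u,u]$ is a neighbourhood of $0$. A *state* is a monotone homomorphism $t:G\to\mathbb R$ with $t(u)=1$. Let $T$ be the set of states.

Write $X\preceq Y$ if $\mathbb P(X\in U)\le\mathbb P(Y\in U)$ for every closed upset $U$. Let $S_n^X$ be a sum of $n$ independent copies of $X$. For a bounded real random variable $\eta$ put
$$K_\eta(\lambda)=\lambda^{-1}\log\mathbb E e^{\lambda\eta},$$
with the limiting values $\min\eta$, $\mathbb E\eta$, $\max\eta$ at $\lambda=-\infty,0,\infty$. The *gap* of $(X,Y)$ is
$$\varepsilon=\inf\{K_{t(Y)}(\lambda)-K_{t(X)}(\lambda):\ t\in T,\ \lambda\in[-\infty,\infty]\}.$$

**Theorem (Fritz [F, Theorem 5.6]).** *Let $X,Y$ have compactly supported Radon laws on $G$. If $\varepsilon>0$, then $S_n^X\preceq S_n^Y$ for all large $n$, and $X+Z\preceq Y+Z$ for some independent, compactly supported Radon $Z$. Either conclusion implies $\varepsilon\ge0$.*

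Fritz states the hypothesis as pointwise strict inequality, which is equivalent to $\varepsilon>0$ (see §7). The case $G=\mathbb R$ is due to Aubrun and Nechita [AN]. Neither result bounds $n$. When $\varepsilon=0$ in a vector space, perturbing $Y$ gives dominance only up to an unspecified shift $o(n)$.

Fritz's proof uses a Vergleichsstellensatz for preordered semirings, and he remarks that conventional large deviation methods do not seem to apply in higher dimension. To my knowledge his theorem has remained the best result beyond dimension one; it is, for instance, the tool used in [W]. The closest quantitative result I know is due to Mu, Pomatto, Strack and Tamuz [MPST, Theorem 4]. For the related problem of Blackwell dominance of binary experiments, they compare real random walks and obtain the threshold $8b^2\eta^{-3}$. Here $b$ bounds the steps and $\eta$ is a margin between rate functions. They note that this bound is far from tight.

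### 1.2 New results

We first work in vector spaces. An *order unit space* is a separable real Banach space $V\ne0$ with a closed convex cone $V_+$ and an element $u\in V_+$ such that $[-u,u]$ is the closed unit ball. Every closed pointed convex cone in $\mathbb R^d$ with an interior point $u$ gives an example.

Let $X,Y$ take values in a closed bounded set $F\subset V$, and let $\varepsilon\in\mathbb R$ be their gap. With independent uniform signs $\sigma_i$, put
$$R=\sup_{x\in F}\|x\|,\qquad \mathfrak R_n=\sup_{x_1,\dots,x_n\in F}\mathbb E\Big\|\sum_{i=1}^n\sigma_ix_i\Big\|.$$
Since $K$ is monotone and additive over independent sums, $S_n^X+cu\preceq S_n^Y$ forces $c\le n\varepsilon$. We determine how close $c$ can come to $n\varepsilon$. Define
$$\Delta_n=\min\{e:\ S_n^X+(n\varepsilon-e)u\preceq S_n^Y\}\ \ge 0.$$
Thus $S_n^X\preceq S_n^Y$ if and only if $\Delta_n\le n\varepsilon$.

**Theorem 1.** *For all such $X,Y$ and every $n\ge1$:*

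- *(a) if $\dim V=1$, then $\Delta_n\le1600R$;*
- *(b) if $\dim V=d<\infty$, then $\Delta_n\le C_dRn^{1/3}$, where $C_d$ depends only on $d$;*
- *(c) in every case, $\Delta_n\le80\,\mathfrak R_n$.*

No smoothness or nondegeneracy of the laws is assumed, and $C_d$ does not depend on the cone.

**Corollary 2.** *If $\dim V=d<\infty$, then*
$$\varepsilon\ge0\iff S_n^X\preceq S_n^Y+C_dRn^{1/3}u\ \text{ for all }n.$$
*For $d=1$ the shift can be replaced by $1600Ru$. If $\varepsilon>0$, then $S_n^X\preceq S_n^Y$ in each of the following cases.*

| Space | Sufficient number of steps |
|---|---|
| $\mathbb R$ | $n\ge1600R/\varepsilon$ |
| $\mathbb R^d$, any cone | $n\ge(C_dR/\varepsilon)^{3/2}$ |
| $\mathbb R^d$ ordered coordinatewise, or Hermitian $d\times d$ matrices with the Loewner order | $n\ge12800(R/\varepsilon)^2\log(2d)$ |

*For each such $n$ there is an independent $Z$ with $\|Z\|\le nR$ and $X+Z\preceq Y+Z$.*

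*Proof.* The equivalence and the first two rows follow from Theorem 1 and $\Delta_n\ge0$. The last row uses $\mathfrak R_n\le R\sqrt{2n\log(2d)}$ [Tr, Theorem 4.1.1]. For the catalyst we use the standard construction [AN, §3]. If $\mu,\nu$ are the laws of $X,Y$, let $Z$ have law $\pi=\frac1n\sum_{k=0}^{n-1}\mu^{*k}*\nu^{*(n-1-k)}$. Then $\nu*\pi-\mu*\pi=\frac1n(\nu^{*n}-\mu^{*n})$. ∎

If $V$ has Rademacher type $p>1$, then $\mathfrak R_n=O(n^{1/p})$. In such spaces, (c) shows that a positive gap gives eventual dominance for all bounded laws, compactly supported or not.

**Theorem 3 (optimality).** *There is an absolute constant $c>0$ for which the following examples exist, all finitely supported and with $R\le3$.*

- *(a) In $\mathbb R$, a pair with $\Delta_n\ge1$ for all $n$. Also, for each $\delta\in(0,1)$, a pair with gap $\delta$ and $S_n^X\not\preceq S_n^Y$ for all $n<1/\delta$.*
- *(b) In every order unit space of dimension at least $2$ and for each $n$, a pair with $\Delta_n\ge cn^{1/3}$. Also, for each $\delta\in(0,c)$, a pair with gap at least $\delta$ and $S_n^X\not\preceq S_n^Y$ for all $n<c\delta^{-3/2}$.*
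- *(c) For a certain cone in $\mathbb R^3$, a single pair with $\Delta_n\ge cn^{1/3}$ for all $n$.*
- *(d) In $\mathbb R\oplus\ell_p$, for each $1<p\le2$ and each $n$, a pair with $\Delta_n\ge cn^{1/p}$, while $\mathfrak R_n\le6n^{1/p}$.*

Finally we return to Fritz's setting. Give $T$ the compact topology of pointwise convergence, and define $\iota:G\to C(T)$ by $\iota(x)(t)=t(x)$.

**Theorem 4.** *Let $X,Y$ have compactly supported Radon laws on $G$, with gap $\varepsilon>0$. Let $\Sigma$ be the union of their supports, let $F=\iota(\Sigma)$, and let $V\subset C(T)$ be the closed span of $F$ and $1$. Let $e_n$ be any bound of Theorem 1 that applies to $V$ and $F$. Then*
$$S_n^X\preceq S_n^Y\quad\text{whenever } e_n\le n\varepsilon/2\text{ and }n\ge n_1.$$
*Here $n_1$ depends only on the preordered group, $u$, $\Sigma$ and $\varepsilon$. One can take $n_1=1$ if $G$ is unperforated, meaning that $kx\ge0$ with $k\ge1$ implies $x\ge0$. In all cases $e_n=o(n)$.*

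Together with the catalyst above, this contains Fritz's theorem. We do not claim that the numerical constants, the dependence of $C_d$ on $d$, or the size of the catalyst are optimal.

The main result is Theorem 1(b). Its proof first establishes dominance up to an exponentially decaying noise. It then removes the noise one scale at a time, along a sequence of auxiliary walks that share their third moments.

## 2. Preliminaries

Until §7, $V$ is an order unit space and $V_+^*$ is its cone of positive functionals. We may assume $R>0$. We use the following standard facts.

- For $\theta\in V_+^*$ we have $\|\theta\|=\theta(u)$. A vector is in $V_+$ if and only if all states are nonnegative on it. The dual unit ball is $\operatorname{conv}(T\cup-T)$.
- Every interior point $v$ of $V_+$ is an order unit. We write $\|\cdot\|_v$ for the norm with unit ball $[-v,v]$.
- The relation $A\preceq B$ is equivalent to the existence of a coupling with $A\le B$ [St]. It may be tested on Borel upsets or on bounded Lipschitz monotone functions, and in finite dimension these functions may be taken smooth. It is preserved by weak limits and by adding independent vectors. In particular $\Delta_{m+n}\le\Delta_m+\Delta_n$.
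- Khinchine's inequality gives $\mathbb E|\sigma_1+\dots+\sigma_k|\ge\sqrt{k/2}$ [Sz].

On each side of a relation $\preceq$, distinct summands are independent. We write $\Lambda_A(\theta)=\log\mathbb Ee^{\theta(A)}$. The symbol $\mathcal E$ denotes an independent standard exponential variable.

**Normalization.** To prove Theorem 1, put $A=S_n^X$ and $B=S_n^Y-n\varepsilon u$. Each is a constant plus a sum of $n$ i.i.d. $F$-valued vectors. By the definition of the gap, $\mathbb EA\le\mathbb EB$ and
$$\pm(\Lambda_B-\Lambda_A)(\pm\theta)\ge0\qquad(\theta\in V_+^*),\tag{1}$$
where the two signs agree. We must show $A\preceq B+cu$ for the stated values of $c$. These hypotheses are invariant under the reflection $(A,B)\mapsto(-B,-A)$, which replaces $F$ by $-F$.

**Reflection principle.** Suppose an upset $U$ satisfies $\mathbb P(A'\in U)>\mathbb P(B'\in U)>\frac12$. Then the upset $U'=-(V\setminus U)$ satisfies $\frac12>\mathbb P(-B'\in U')>\mathbb P(-A'\in U')$. So, to prove $A'\preceq B'$ under reflection-invariant hypotheses, it suffices to treat Borel upsets with $\mathbb P(B'\in U)\le\frac12$.

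Let $\mathbb P_\theta$ be the tilted measure with density $e^{\theta(B)-\Lambda_B(\theta)}$. Under it, the summands of $B$ remain i.i.d. and take values in the same set.

**Lemma 5.** *Let $B$ be a bounded random vector, $r\in V_+$, $v$ an order unit, and $L>0$. Suppose $\mathbb P_\theta(B-\mathbb E_\theta B\in[-r,r])\ge\beta$ for all $\theta\in V_+^*$. Then for every $x\in V$ there is $\theta\in V_+^*$ with $\theta(v)\le L$ and*
$$\mathbb P(B+\mathcal Ev/L\ge x)\ge\beta\exp\big(\Lambda_B(\theta)-\theta(x+2r)\big).$$

*Proof.* The set $\Theta=\{\theta\in V_+^*:\theta(v)\le L\}$ is convex, weak\* compact and metrizable. By dominated convergence, $\Lambda_B$ is continuous on it. Let $\theta$ maximize $\theta(x+r)-\Lambda_B(\theta)$ over $\Theta$. Put $y=\mathbb E_\theta B$, $z=x+r-y$ and $a=\theta(z)$.

Differentiating along segments gives $\theta'(z)\le a$ for all $\theta'\in\Theta$. Taking $\theta'=0$ gives $a\ge0$. Taking all $\theta'$ with $\theta'(v)=L$ gives $z\le av/L$. Hence on the event $\{B-y\in[-r,r],\ \mathcal E\ge a\}$ we have $B+\mathcal Ev/L\ge y-r+z=x$. Undoing the tilt, this event has probability at least $\beta e^{\Lambda_B(\theta)-\theta(y+r)}e^{-a}$, which is the stated bound. ∎

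## 3. Arbitrary dimension: proof of Theorem 1(c)

By Jensen's inequality, $\mathfrak R_n$ is nondecreasing in $n$. Repeating each of $m$ vectors $k$ times and using the inequalities of Jensen and Khinchine gives $\mathfrak R_{km}\ge\sqrt{k/2}\,\mathfrak R_m$. With $k=\lfloor n/m\rfloor$ we obtain
$$\mathfrak R_m\le2\sqrt{m/n}\,\mathfrak R_n\quad(m\le n),\qquad\text{and in particular}\quad R\sqrt n\le2\mathfrak R_n.\tag{2}$$

The next lemma is a uniform Chernoff bound, in the spirit of the mean-field estimates of Eldan [E] and Augeri [Au].

**Lemma 6.** *Let $\Psi_\lambda(x)=\sup_{\|\theta\|\le\lambda}(\theta(x)-\Lambda_A(\theta))$. Then $\log\mathbb Ee^{\Psi_\lambda(A)}\le26\lambda\mathfrak R_n$.*

*Proof.* The statement is translation invariant, so let $A=X_1+\dots+X_n$ with steps of law $\mu$. Let $\mathbb Q$ have density proportional to $e^{\Psi_\lambda(A)}$ with respect to $\mu^{\otimes n}$. It is exchangeable. Under $\mathbb Q$, let $\alpha_i$ be the conditional law of $X_i$ given $X_1,\dots,X_{i-1}$, and let $m_i$ be its mean.

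The entropy inequality gives $\theta(m_i)-\Lambda_{X_1}(\theta)\le D(\alpha_i\|\mu)$ for every $\theta$, where $D$ is relative entropy. By the chain rule for $D$,
$$\log\mathbb Ee^{\Psi_\lambda(A)}=\mathbb E_{\mathbb Q}\Big[\Psi_\lambda(A)-\sum_iD(\alpha_i\|\mu)\Big]\le\lambda\sum_i\mathbb E_{\mathbb Q}\|A/n-m_i\|.$$
The term $i=1$ of the last sum is at most $2R\le2\mathfrak R_n$.

For $i\ge2$, let $P_i$ be the average of $X_1,\dots,X_{i-1}$ and $P_i'$ the average of $X_i,\dots,X_n$. By exchangeability, $m_i-P_i$ is the conditional expectation of $P_i'-P_i$ given $X_1,\dots,X_{i-1}$. Also $\|A/n-P_i\|\le\|P_i'-P_i\|$. So the $i$th term is at most $2\mathbb E_{\mathbb Q}\|P_i'-P_i\|$.

Put $k=\min(i-1,n-i+1)$. The vector $P_i'-P_i$ is an average of vectors $k^{-1}\sum_{l\le k}(X_{a_l}-X_{b_l})$, each involving $2k$ distinct indices. Exchangeability lets us insert independent signs in such a sum. Thus the $i$th term is at most $4\mathfrak R_k/k\le8\mathfrak R_n/\sqrt{kn}$, by (2). The sum of $k^{-1/2}$ over $i\ge2$ is at most $3\sqrt n$, which proves the lemma. ∎

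*Proof of Theorem 1(c).* Write $\mathfrak R=\mathfrak R_n$. We show that for every $L>0$,
$$A-\mathcal Eu/L\preceq B+80\mathfrak Ru+\mathcal Eu/L,$$
and then let $L\to\infty$. Let $U$ be a nonempty Borel upset to which the right side gives probability $p\le\frac12$. By reflection it suffices to show $\mathbb P(A\in U)\le p$.

Symmetrization gives $\mathbb E_\theta\|B-\mathbb E_\theta B\|\le2\mathfrak R$. So Lemma 5 applies with $r=8\mathfrak Ru$, $v=u$ and $\beta=\frac34$. In particular $p>0$. Put $h=\log\frac3{4p}\ge\log\frac32$. By Lemma 5 and (1), every $x\in U$ admits $\theta\in V_+^*$ with
$$\theta(x)-\Lambda_A(\theta)\ge h+64\mathfrak R\|\theta\|.\tag{3}$$

We can arrange that $\|\theta\|\ge\lambda_0:=1/(3R\sqrt n)$. Indeed $\theta\ne0$, and with $\theta=\lambda t$, $t\in T$, inequality (3) reads
$$t(x)-64\mathfrak R\ge K_{t(A)}(\lambda)+h/\lambda.$$
If $\lambda<\lambda_0$, replace it by $2\lambda_0$. By Hoeffding's lemma, the first term on the right increases by at most $\lambda_0nR^2=1/(9\lambda_0)$. The second decreases by at least $h/(2\lambda_0)$, which is larger.

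Hence each $x\in U$ satisfies $\Psi_{2^{k+1}\lambda_0}(x)\ge h+64\mathfrak R2^k\lambda_0$ for some integer $k\ge0$. By (2), $\mathfrak R\lambda_0\ge\frac16$. Lemma 6 and Markov's inequality now give
$$\mathbb P(A\in U)\le e^{-h}\sum_{k\ge0}e^{-12\mathfrak R2^k\lambda_0}\le\tfrac43p\sum_{k\ge0}e^{-2^{k+1}}\le p.\qquad∎$$

## 4. Finite dimension: proof of Theorem 1(b)

In this section $\dim V=d$. All constants $C$, all implied constants, and all thresholds $n_0$ depend only on $d$. Given an order unit $v$, John's theorem provides a Euclidean norm with
$$\|x\|_v\le|x|\le\sqrt d\,\|x\|_v.$$
We call such a norm *adapted* to $v$. Matrices and tensors carry the associated operator norms.

### 4.1 Three lemmas

**Lemma 7.** *Let $\rho$ be an order unit, and let $S$ be a sum of $n\ge n_0$ i.i.d. vectors in $[-\rho,\rho]$. Then $\mathbb P(\|S-\mathbb ES\|_\rho\le n^{1/6})\ge n^{-d}$.*

*Proof.* Use a Euclidean norm adapted to $\rho$, so that the centred steps have norm at most $2\sqrt d$. Let $\varphi$ be their characteristic function and $q$ their covariance form. For $|\omega|\le a$ with $a$ small, Taylor's formula gives $\log\varphi(\omega)=-q(\omega)/2+O(aq(\omega))$. Hence
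$$|\varphi(\omega)^n-e^{-nq(\omega)/2}|\le Ca\,e^{-nq(\omega)/4}.$$
Let $\chi\ge0$ be smooth, radially nonincreasing, supported in $|\omega|\le a$, and equal to $1$ on $|\omega|\le a/2$. The substitution $\omega\mapsto\sqrt2\,\omega$ shows that $\int\chi e^{-nq/4}\le2^{d/2}\int\chi e^{-nq/2}$. Fixing $a$ small enough in terms of $d$, we get
$$|\mathbb E\hat\chi(S-\mathbb ES)|=\Big|\int\chi\varphi^n\Big|\ge\frac12\int\chi e^{-nq/2}\ge C^{-1}n^{-d/2}.$$
Since $\hat\chi$ is a Schwartz function, the left side is at most $C\,\mathbb P(|S-\mathbb ES|\le n^{1/6})+Cn^{-d}$. The claim follows for large $n$. ∎

Now fix an order unit $v$ and an adapted Euclidean norm. For $s>0$, write $A\preceq_sB$ if there is an independent random variable $W\ge0$ with
$$\mathbb Ee^{W/s}\le2\qquad\text{and}\qquad A-Wv\preceq B+Wv.$$
This relation is preserved by reflection, by increasing $s$, and by adding an independent vector to both sides. Adding independent noises and using convexity of the exponential shows that
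$$A\preceq_sB\ \text{ and }\ B\preceq_{s'}B'\quad\Longrightarrow\quad A\preceq_{s+s'}B'.\tag{4}$$

The next lemma combines Lindeberg's replacement method with the idea that independent noise can create stochastic dominance [PST].

**Lemma 8 (moment matching).** *Let $A$ and $B$ each be a sum of $n$ i.i.d. centred vectors of Euclidean norm at most $\tau$. Put $\delta_k=\|\mathbb EA^{\otimes k}-\mathbb EB^{\otimes k}\|$ for $k=2,3$. If $\tau/s$ is small enough in terms of $d$, then*
$$A\preceq_sB+C\Big(\frac{\delta_2}s+\frac{\delta_3}{s^2}+\frac{n\tau^4}{s^3}\Big)v.$$

*Proof.* By scaling, assume $s=1$. Let $\xi,\zeta$ be the steps of $A,B$. For $k=2,3$, their $k$th moment tensors differ by $\delta_k/n$ in norm.

Let $Z$ have density $\kappa(x)\propto\exp(-\sqrt{1+a^2|x|^2})$, where $a=a(d)$ is so large that $\mathbb Ee^{|Z|}\le2$. The derivatives of $\kappa$ of order at most $3$ are bounded by $C\kappa$, and $\kappa(x+y)\le e^{a|y|}\kappa(x)$.

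Let $f$ be smooth, bounded, Lipschitz and monotone. Put $\bar f(x)=\mathbb Ef(x+Z)$ and $h=\partial_v\bar f\ge0$. Since $Df(x)\in V_+^*$, we have $|\partial_yf|\le|y|\,\partial_vf$. Putting one derivative on $f$ and the others on $\kappa$ gives
$$\|D^k\bar f\|\le Ch\quad(1\le k\le4),\qquad e^{-a|y|}h(0)\le h(y)\le e^{a|y|}h(0).$$
Taylor's formula therefore yields
$$\mathbb E\bar f(\xi)-\mathbb E\bar f(\zeta)\le Ch(0)\,(\delta_2/n+\delta_3/n+\tau^4).$$
On the other hand, $\mathbb E\bar f(\zeta+bv)-\mathbb E\bar f(\zeta)\ge bh(0)/C$ for $0\le b\le1$. Hence
$$\xi+Z\preceq\zeta+Z+bv,\qquad b=C(\delta_2/n+\delta_3/n+\tau^4).$$
Here $b\le1$ for small $\tau$, because $\delta_k/n\le2\tau^k$. Replacing the steps one at a time gives $A+Z\preceq B+Z+nbv$. Since $-|Z|v\le Z\le|Z|v$, we can take $W=|Z|$. ∎

The third lemma reduces the noise, provided that (1) holds with a margin at large tilts.

**Lemma 9 (noise reduction).** *Let $n\ge n_0$ and $\ell=(4d+4)\log n$. Let $\rho$ be an order unit with $r:=n^{1/6}\rho\le sv$, and let $L>0$. Let $A$ and $B$ each be a constant plus a sum of $n$ i.i.d. vectors in $[-\rho,\rho]$. Assume:*

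- *(i) $A\preceq_sB-3\ell sv$;*
- *(ii) $\pm(\Lambda_B-\Lambda_A)(\pm\theta)\ge\ell+3\theta(r)$ for both signs and all $\theta\in V_+^*$ with $\frac1{2s}\le\theta(v)\le L$.*

*Then $A-\mathcal Ev/L\preceq B+\mathcal Ev/L$. In particular $A\preceq_{2/L}B$.*

*Proof.* The hypotheses are reflection invariant. So let $U$ be a Borel upset with $p:=\mathbb P(B+\mathcal Ev/L\in U)\le\frac12$. It suffices to show $\mathbb P(A\in U)\le p$.

*A small gain from shifting.* Let $q=\mathbb P(B-2\rho\in U)\le p$. Pass from $B$ to an independent copy by resampling one step at a time. Consecutive sums differ by an element of $[-2\rho,2\rho]$. If the first sum lies in $U+2\rho$ and the last does not, then one of the $n$ later sums lies in $U\setminus(U+2\rho)$. Each sum has the law of $B$, so $q(1-q)\le n(p-q)$. As $q\le\frac12$, this gives
$$q\le\Big(1-\frac1{2n+1}\Big)p.\tag{5}$$

*Covering.* The support of $A$ lies in a $\|\cdot\|_r$-ball of radius $n$. By the usual volume argument, its intersection with $U$ is covered by $N\le(3n)^d$ sets $x_i+[-r,r]$ with $x_i\in U$. Lemma 7 applies to every tilt of $B$. So Lemma 5 gives $\theta_i\in V_+^*$ with $\theta_i(v)\le L$ and
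$$\exp\big(\Lambda_B(\theta_i)-\theta_i(x_i-r)\big)\le n^dp\,e^{3\theta_i(r)}.\tag{6}$$
Call $i$ *steep* if $\theta_i(v)\ge1/(2s)$, and *flat* otherwise.

*Steep indices.* For steep $i$, Markov's inequality, (ii) and (6) give $\mathbb P(A\ge x_i-r)\le n^de^{-\ell}p$. Define the upset
$$U_0=U\cap\bigcup_{i\text{ flat}}(x_i-r+V_+).$$
Then
$$\mathbb P(A\in U)\le\mathbb P(A\in U_0)+Cn^{-2}p.\tag{7}$$

*Flat indices.* Let $W$ be the noise in (i). Since $\mathbb P(W>\ell s)\le2e^{-\ell}$,
$$(1-2e^{-\ell})\,\mathbb P(A\in U_0)\le\mathbb P\big(A+(\ell s-W)v\in U_0\big)\le\mathbb P\big(B+(W-2\ell s)v\in U_0\big).$$
The event $W\le\ell s$ contributes at most $q$ to the last probability, because $\ell sv\ge2\rho$.

For flat $i$ we have $\theta_i(v)\le1/(2s)$ and $\theta_i(r)\le\frac12$. By Markov's inequality and (6), the event $W>\ell s$ therefore contributes at most
$$\begin{aligned}\sum_{i\text{ flat}}\mathbb P(B+Wv\ge x_i-r,\ W>\ell s)&\le Nn^dp\,e^{3/2}\,\mathbb E[e^{W/(2s)};W>\ell s]\\&\le2e^{3/2}Nn^de^{-\ell/2}p\le Cn^{-2}p.\end{aligned}$$
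Combining this with (5) and (7) gives $\mathbb P(A\in U)\le(1-\frac1{2n+1}+Cn^{-2})p$. This is at most $p$ for $n\ge n_0$. ∎

### 4.2 Proof of Theorem 1(b)

By subadditivity and the base-$8$ expansion of $n$, it suffices to treat $n=8^J$. This costs a factor of at most $14$. Rescale the random vectors so that $2R=2^{-J}$.

Take $A,B$ as in §2. Their centred steps $\xi,\zeta$ lie in $[-2^{-J}u,2^{-J}u]$. Put
$$M=\mathbb EB-\mathbb EA\in V_+,\qquad v=M+cu.$$
We must show that
$$S_n^\xi\preceq S_n^\zeta+v\tag{8}$$
for some $c$ depending only on $d$. We use $v$ as the order unit in §4.1, with an adapted Euclidean norm.

We will choose a large integer $j_0=j_0(d)$ first, and then choose $c$ large in terms of $d$ and $j_0$. The constants $C$ below depend on neither. If $J<j_0$, then (8) holds pointwise once $c\ge2\cdot4^{j_0}$. So assume $J\ge j_0$.

For a centred real variable with $|\eta|\le b$, and for every $b>0$,
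$$\log\mathbb Ee^\eta=\tfrac12\mathbb E\eta^2+O(b^3)=\tfrac12\mathbb E\eta^2+\tfrac16\mathbb E\eta^3+O(b^4).\tag{9}$$
This is Taylor's formula, since the derivatives of the cumulant-generating function are cumulants of tilted laws on $[-b,b]$.

**Step 1: consequences of (1).** Write $\operatorname{Cov}A=H-Q$ and $\operatorname{Cov}B=H+Q$. Regard these also as quadratic forms on $V^*$. By (1) and (9), for $\theta\in V_+^*$,
$$0\le\pm(\Lambda_B-\Lambda_A)(\pm\theta)=\theta(M)\pm Q(\theta)+O(\theta(u)^3).$$
Applying this to $a\theta$ gives
$$|Q(\theta)|\le\theta(M)/a+Ca\,\theta(u)^3\qquad(a>0).\tag{10}$$
If $\theta(v)=1$, then $\theta(M)\le1$ and $\theta(u)\le1/c$. Taking $a=c$ shows $|Q(\theta)|\le C/c$ for such $\theta$. These $\theta$ form a convex set, and together with their negatives they have the dual ball of $\|\cdot\|_v$ as convex hull. Polarization therefore gives
$$\|Q\|\le C/c.\tag{11}$$

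Next define
$$g_\pm(\theta)=\pm(\Lambda_B-\Lambda_A)(\pm\theta)+c\,\theta(u).$$
By (1), $g_\pm(\theta)\ge c\theta(u)$. By (10) with $a=2$, $g_\pm(\theta)\ge\frac12\theta(v)-C\theta(u)^3$. For large $c$, these bounds imply $\theta(v)\le2g_\pm(\theta)+g_\pm(\theta)^3$. Hence
$$g_\pm(\theta)\ge\max\big\{c\,\theta(u),\ \tfrac12\theta(v)^{1/3}\big\}\qquad(\theta\in V_+^*,\ \theta(v)\ge3).\tag{12}$$

Finally, $|\xi|,|\zeta|\le\sqrt d\,2^{-J}/c$. So for large $c$ we have $\|H\|\le2^J$ and $\|Q\|\le1$, and the third moment tensors of $S_n^\xi$ and $S_n^\zeta$ have norm at most $C/c$.

**Step 2: auxiliary walks.** For $1\le j\le J$, obtain $H_j$ from $H$ by replacing each eigenvalue larger than $2^j$ by $2^j$. We claim that
$$H_j\pm Q\ge-2^{1-j}I.\tag{13}$$
Write $x=x_1+x_2$, where $x_1$ is the component in the eigenspaces of $H$ with eigenvalue larger than $2^j$. Since $H\pm Q\ge0$ and $\|Q\|\le1$,
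$$\langle(H_j\pm Q)x,x\rangle\ge(2^j-1)|x_1|^2-2|x_1||x_2|\ge-\frac{|x_2|^2}{2^j-1}.$$
This proves (13).

Let $\sigma$ be an independent vector of $d$ independent signs in orthonormal coordinates, and let $(\cdot)_+$ denote the positive part of a symmetric matrix. Define
$$\begin{aligned}\xi_j&=2^{J-j}\xi+8^{-j/2}(1-2^{j-J})^{1/2}(H_j-Q)_+^{1/2}\sigma,\\ \zeta_j&=2^{J-j}\zeta+8^{-j/2}(1-2^{j-J})^{1/2}(H_j+Q)_+^{1/2}\sigma.\end{aligned}$$
Let $A_j$ and $B_j$ be sums of $8^j$ independent copies of $\xi_j$ and $\zeta_j$. Then $A_J=S_n^\xi$ and $B_J=S_n^\zeta$. These walks have four properties.

**(P1)** The steps are centred, and $|\xi_j|,|\zeta_j|\le C2^{-j}$.

**(P2)** The third moment tensors of $A_j$ and of $B_j$ do not depend on $j$. Indeed, $8^j(2^{J-j})^3=8^J$ and $\sigma$ is symmetric.

**(P3)** By (13),
$$\operatorname{Cov}A_j=N_j-Q+O(2^{-j}),\qquad\operatorname{Cov}B_j=N_j+Q+O(2^{-j}),$$
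where $N_j=2^{j-J}H+(1-2^{j-J})H_j$. We have $0\le N_j\le2^{j+1}I$. Also $N_j$ is nondecreasing in $j$, because $H-N_j=(1-2^{j-J})(H-H_j)$ is nonincreasing.

**(P4)** For $\theta\in V_+^*$ with $\theta(v)\ge1$,
$$\pm(\Lambda_{B_j}-\Lambda_{A_j})(\pm\theta)+\theta(v)=g_\pm(\theta)+O(2^{-j}\theta(v)^4).$$
For $j=J$ this holds with no error term. For other $j$, compare with $j=J$ using (9) and (P1)–(P3).

**Step 3: induction over scales.** Put $s_j=2^{-j/8}$, so that $2^{-j}=s_j^8$. We prove
$$A_j\preceq_{s_j}B_j+(1-s_j^{3/4})v\qquad(j_0\le j\le J).\tag{14}$$

For $j=j_0$, Lemma 8, Step 1 and (P1)–(P3) give
$$A_j\preceq_{s_j}B_j+C(s_j^5+c^{-1}s_j^{-2})v.$$
This implies (14) if first $j_0$ and then $c$ is large enough.

Let $j>j_0$, and assume (14) for $j-1$. Let $\Gamma$ be an independent sum of $8^{j-1}$ copies of $8^{-(j-1)/2}(N_j-N_{j-1})^{1/2}\sigma$. Group the steps of $A_j$ in blocks of eight. Then both $A_j$ and $A_{j-1}+\Gamma$ are sums of $8^{j-1}$ i.i.d. centred vectors of norm at most $C2^{-j}$. Their third moments agree, and their covariances differ by $O(2^{-j})$. The same holds for $B_j$ and $B_{j-1}+\Gamma$, with the same $\Gamma$. Lemma 8 gives
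$$A_j\preceq_{s_j}A_{j-1}+\Gamma+Cs_j^5v,\qquad B_{j-1}+\Gamma\preceq_{s_j}B_j+Cs_j^5v.$$
By the induction hypothesis, (4), and $s_{j-1}\le2s_j$,
$$A_j\preceq_{4s_j}B_j+(1-s_{j-1}^{3/4}+Cs_j^5)v.\tag{15}$$

Apply Lemma 9 to the pair $A_j$ and $B_j+(1-s_j^{3/4})v$, which have $8^j$ steps. Take $\rho=Cs_j^8v$, $s=4s_j$ and $L=2/s_j$. Then $r=Cs_j^4v$ and $\ell\le Cj$. For large $j$ we have $r\le sv$.

By (15), hypothesis (i) holds as soon as
$$(2^{3/32}-1)s_j^{3/4}\ge Cs_j^5+Cjs_j.$$
Hypothesis (ii) concerns the range $1/(8s_j)\le\theta(v)\le2/s_j$. By (12) and (P4), it holds as soon as $s_j\le1/24$ and
$$\tfrac14s_j^{-1/3}-2s_j^{-1/4}-Cs_j^4\ge Cj+Cs_j^3.$$
All these conditions hold for every $j\ge j_0$ if $j_0(d)$ is large. Lemma 9 now gives (14) for $j$.

**Step 4: removing the remaining noise.** Apply Lemma 9 to $A_J$ and $B_J+v$, with $\rho=2^{-J}u$, $s=s_J$ and arbitrary $L$. Here $r=2^{-J/2}u\le s_Jv$.

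Hypothesis (i) follows from (14), because $3\ell s_J\le s_J^{3/4}$ when $j_0$ is large. For (ii), let $\theta(v)\ge1/(2s_J)$. Averaging the two bounds in (12) gives
$$g_\pm(\theta)\ge\tfrac14(2s_J)^{-1/3}+\tfrac c2\theta(u)\ge\ell+3\theta(r),$$
provided $j_0$ is large and $c\ge6$.

Thus $A_J-\mathcal Ev/L\preceq B_J+v+\mathcal Ev/L$ for every $L$. Letting $L\to\infty$ proves (8). Undoing the scaling gives $\Delta_n\le2cRn^{1/3}$ for $n=8^J$. ∎

## 5. Dimension one: proof of Theorem 1(a)

We compare tails with the Gaussian tail at the square root of twice the rate function. For binomial laws a comparison of this type is due to Zubkov and Serov [ZS]. The method, tilting followed by normal approximation, is that of Cramér and of Bahadur and Ranga Rao [BR].

Let $\bar\Phi$ be the standard normal tail function.

**Lemma 10.** *Let $S$ be a constant plus a sum of i.i.d. variables with values in an interval of length $1$. Put $I(x)=\sup_{\lambda\ge0}(\lambda x-\Lambda_S(\lambda))$ and $\Pi_S(x)=\bar\Phi(\sqrt{2I(x)})$. Then $\mathbb P(S\ge\mathbb ES-200)>\frac12$, and for $x\ge\mathbb ES$,*
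$$\mathbb P(S\ge x+200)\le\Pi_S(x),\qquad\Pi_S(x+200)\le\mathbb P(S\ge x-200).$$

*Proof.* Everything is trivial if $S$ is constant, and the two displayed inequalities are trivial if $x\ge\max S$. Otherwise $x=\Lambda_S'(\lambda)$ for some $\lambda\ge0$.

Under the tilt $\mathbb P_\lambda$, the variable $D=S-x$ is centred with variance $s^2=\Lambda_S''(\lambda)$. The third absolute central moments of its summands add up to at most $s^2$. This has two consequences. First, by the Berry–Esseen theorem, the $\mathbb P_\lambda$-probability that $D$ lies in a given interval is within $2/s$ of its $N(0,s^2)$ probability. Second, $|\Lambda_S'''|\le\Lambda_S''$ everywhere.

Put $z=\sqrt{2I(x)}$. Since $z^2/2=\int_0^\lambda y\Lambda_S''(y)\,dy$, the second consequence gives $e^{-\lambda/2}\lambda s\le z\le e^{\lambda/2}\lambda s$.

Let $m(y)=e^{y^2/2}\bar\Phi(y)$ for $y\ge0$. We use the standard facts that $m$ decreases, that $ym(y)$ increases and is at most $1$, and that $m(y)\ge1/(3+3y)$. With $m_0=m(\lambda s)$ they give
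$$e^{-\lambda/2}m_0\le m(z)\le e^{\lambda/2}m_0,\qquad\text{hence}\qquad m_0-\frac1s\le m(z)\le m_0+\frac{e^{\lambda/2}}s.\tag{16}$$
Define
$$\psi(b)=e^{I(x)}\mathbb P(S\ge x+b)=\mathbb E_\lambda[e^{-\lambda D};D\ge b],$$
and note that $e^{I(x)}\Pi_S(x)=m(z)$.

*Case $s<100$.* By Chebyshev's inequality, $\mathbb P_\lambda(|D|\ge200)\le\frac14$. Therefore
$$\mathbb P(S\ge x-200)\ge\tfrac34e^{-I(x)-200\lambda}\ge\tfrac34e^{-I(x+200)}\ge\Pi_S(x+200),$$
and
$$\psi(200)\le\tfrac14e^{-200\lambda}\le\frac{e^{-\lambda/2}}{3+300\lambda}\le m(z).$$

*Case $s\ge100$.* The function $y\mapsto e^{-\lambda(y-b)}1_{y\ge b}$ is a mixture of indicators of intervals. So Berry–Esseen, and monotonicity of the Gaussian density on $[0,\infty)$, give
$$|\psi(0)-m_0|\le2/s,\qquad\psi(100)\le e^{-100\lambda}(m_0+2/s).$$
Also, each of the events $D\in[-100,-1]$ and $D\in[0,100)$ has tilted probability at least $(0.24\cdot99-2)/s\ge20/s$. By (16),
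$$\psi(-100)\ge m_0-2/s+20e^\lambda/s>m(z).$$
This gives the required lower bound on the tail. For the upper bound there are two subcases.

- If $\lambda\le1/100$, then $\psi(100)\le m_0+2/s-20/(es)\le m(z)$.
- If $\lambda>1/100$, then $\lambda s\ge1$, so $2/s\le12\lambda m_0$. Hence $\psi(100)\le e^{-100\lambda}(1+12\lambda)m_0\le m(z)$.

In both cases, the lower bound at $\lambda=0$ gives $\mathbb P(S\ge\mathbb ES-200)>\frac12$. ∎

*Proof of Theorem 1(a).* Identify $(V,u)$ with $(\mathbb R,1)$ and rescale so that $2R=1$. We show $A\preceq B+800$. By reflection, consider a nonempty upset $U$ with $p=\mathbb P(B+800\in U)\le\frac12$, and put $y=\inf U$. The first assertion of Lemma 10 gives $y\ge\mathbb EB+600\ge\mathbb EA+600$. By (1), $\Pi_A\le\Pi_B$. Hence
$$\mathbb P(A\in U)\le\Pi_A(y-200)\le\Pi_B(y-200)\le\mathbb P(B\ge y-600)\le p.\qquad∎$$

## 6. Optimality: proof of Theorem 3

Let $\xi$ equal $2$ with probability $\frac13$ and $-1$ with probability $\frac23$. It is centred, and
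$$\mathbb Ee^{\lambda\xi}-\mathbb Ee^{-\lambda\xi}=\tfrac43\sinh\lambda\,(\cosh\lambda-1).$$
So $K_\xi-K_{-\xi}$ is positive for $\lambda\ne0$, is asymptotic to $\frac23\lambda^2$ at $0$, and tends to $1$ at $\pm\infty$. Fix $c_0\in(0,\frac12]$ such that
$$K_\xi(\lambda)-K_{-\xi}(\lambda)\ge c_0\min(\lambda^2,1).$$

**(a)** The pair $(-\xi,\xi)$ has gap $0$. Both walks are integer valued, so $S_n^{-\xi}\preceq S_n^\xi+e$ with $e<1$ would imply $S_n^{-\xi}\preceq S_n^\xi$. This is impossible, because the means agree and the laws differ. Hence $\Delta_n\ge1$. The pair $(-\xi,\xi+\delta)$ gives the second assertion.

**A general construction.** Let $\zeta$ be a centred $V$-valued variable, independent of $\xi$, with $\|\zeta\|\le c_0$. Put $q_t=\mathbb E[t(\zeta)^2]$. Let $b\in V$ satisfy $t(b)\ge q_t^2/(4c_0)$ for all $t\in T$, and set
$$X=-\xi u,\qquad Y=\xi u+\zeta+b.$$
This pair has nonnegative gap. For $|\lambda|\ge1$, this follows from $|K_{t(\zeta)}(\lambda)|\le c_0$. For $|\lambda|\le1$, the inequality $e^y\le1+y+y^2$ on $[-1,1]$ gives $|K_{t(\zeta)}(\lambda)|\le q_t|\lambda|$, and
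$$c_0\lambda^2-q_t|\lambda|+q_t^2/(4c_0)\ge0.$$

Suppose $S_n^X\preceq S_n^Y+eu$. For nonempty $T'\subset T$, testing with the monotone function $x\mapsto\inf_{t\in T'}t(x)$ gives
$$e\ge\mathbb E\sup_{t\in T'}\big(-t(S_n^\zeta)-nt(b)\big).\tag{17}$$
Since the gap is nonnegative, this applies in particular to $e=\Delta_n$.

**(b)** If $\dim V\ge2$, some vector is nonconstant as a function on $T$. Rescaling it and adding a multiple of $u$ gives $w$ with $\max_Tt(w)=1$ and $\min_Tt(w)=-1$. For $0<a\le c_0$, take $\zeta=a\sigma_1w$ and $b=a^4u/(4c_0)$. Then (17) with $T'=T$ gives
$$e\ge a\sqrt{n/2}-na^4/(4c_0).\tag{18}$$
The choice $a=c_0n^{-1/6}$ yields $\Delta_n\ge\frac12c_0n^{1/3}$.

For $\delta\le c_0^4$, take $a=\delta^{1/4}$ instead. The pair $(X,Y+\delta u)$ has gap at least $\delta$. If its walks are ordered at time $n$, then (18) holds with $e=n\delta$. This forces
$$n\ge\tfrac12\Big(1+\frac1{4c_0}\Big)^{-2}\delta^{-3/2}.$$

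**(c)** In $\mathbb R^3$ take $u=(1,0,0)$ and
$$V_+=\{x:\ x_0+sx_1+s^4x_2\ge0\text{ for all }|s|\le1\}.$$
Then $T=\{(1,s,r):s^4\le r\le1\}$. The choices $\zeta=(0,c_0\sigma_1,0)$ and $b=(0,0,c_0^3/4)$ satisfy the conditions of the construction and do not depend on $n$. With $T'=\{(1,\pm n^{-1/6},n^{-2/3})\}$, inequality (17) gives $\Delta_n\ge\frac12c_0n^{1/3}$ for every $n$.

**(d)** Give $\mathbb R\oplus\ell_p$ the cone $\{(x_0,x):x_0\ge\|x\|_p\}$ and the unit $u=(1,0)$. The norm is $|x_0|+\|x\|_p$, and $T=\{(1,s):\|s\|_{p'}\le1\}$, where $p'$ is the conjugate exponent. Since $\ell_p$ has type $p$ with constant $1$, we have $\mathfrak R_n\le2Rn^{1/p}$.

Let $\zeta$ be $c_0$ times a uniformly chosen signed vector among the first $N$ unit vectors of $\ell_p$. Then $q_t\le N^{-2/p'}$, so we may take $b=N^{-4/p'}u/(4c_0)$. For fixed $n$ and $T'=T$, the right side of (17) tends to $c_0n^{1/p}$ as $N\to\infty$. Take $N$ large. ∎

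## 7. Groups: proof of Theorem 4

We use the following theorem of Goodearl and Handelman [G, Chapter 4, in particular Theorem 4.12], applied to the nonzero partially ordered group $G/(G_+\cap-G_+)$.

> The set $T$ is nonempty and compact. If $t(h)>0$ for every $t\in T$, then $jh\ge0$ for some integer $j\ge1$.

The homomorphism $\iota$ is continuous, since $\|\iota(x)\|\le1/k$ on the neighbourhood $\{x:-u\le kx\le u\}$ of $0$. Hence $F=\iota(\Sigma)$ is compact in $C(T)$, and therefore equicontinuous. Since
$$|K_{t(X)}(\lambda)-K_{t'(X)}(\lambda)|\le\sup_{x\in\Sigma}|t(x)-t'(x)|,$$
the function $K_{t(X)}(\lambda)$ is jointly continuous on the compact space $T\times[-\infty,\infty]$, and likewise for $Y$. This shows that Fritz's pointwise strict inequalities are equivalent to $\varepsilon>0$.

With the pointwise order, $V$ is an order unit space. Evaluation at any $t\in T$ is a state of $V$. Conversely, a state of $V$ extends by Hahn–Banach to a state of $C(T)$, whose composition with $\iota$ lies in $T$. So $(\iota X,\iota Y)$ also has gap $\varepsilon$.

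If $F$ has a $\delta$-net of $N$ points, then $\mathfrak R_n\le n\delta+R\sqrt{nN}$. Thus compactness gives $e_n=o(n)$ in all cases. It remains to transfer dominance from $V$ to $G$.

**Lemma 11.** *Let $D\subset G$ be compact and $\delta>0$. There is $n_1$ with the following property. If $z$ is a sum of $n\ge n_1$ elements of $D$ and $t(z)\ge n\delta$ for all $t\in T$, then $z\ge0$. If $G$ is unperforated, one can take $n_1=1$.*

*Proof.* The last assertion follows directly from the quoted theorem. In general, fix an integer $m$ with $m\delta\ge8$, and put $k=\lfloor n/m\rfloor$.

By compactness, the $m$-fold sums from $D$ are covered by finitely many sets $f_i+[-u,u]$, $1\le i\le N$. Compact sets are likewise order bounded. So there is an integer $b\ge1$ such that $[-bu,bu]$ contains every $f_i$ and every sum of fewer than $m$ elements of $D$. Grouping the summands of $z$ in blocks of $m$ gives integers $k_i\ge0$ with $\sum k_i=k$ and
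$$z-\sum_ik_if_i\in[-(k+b)u,(k+b)u].$$

Put $q=Nb$ and $l=\lfloor k/q\rfloor$, which is positive for large $n$. Let $g=\sum_i\lfloor k_i/l\rfloor f_i$. Its coefficients are at most $2q$, so $g$ belongs to a finite set independent of $n$ and $z$. Moreover $\sum k_if_i-lg\in[-ku,ku]$. For large $n$ we have $2k+b\le3ql$, and hence
$$z-lg\in[-3qlu,3qlu].$$

Since $t(z)\ge8ql$, it follows that $t(g)\ge5q$ for all $t\in T$. By the quoted theorem, $h=g-4qu$ satisfies $jh\ge0$ for some $j\ge1$. Reducing $l$ modulo $j$ shows that $lh\ge-b'u$ for an integer $b'$ independent of $l$. Only finitely many $h$ occur, so $b'$ can be chosen uniformly. Therefore, for large $n$,
$$z\ge lh+qlu\ge(ql-b')u\ge0.\qquad∎$$

To finish the proof of Theorem 4, take $n_1$ from Lemma 11 with $D=\Sigma-\Sigma$ and $\delta=\varepsilon/2$. Suppose $n\ge n_1$ and $e_n\le n\varepsilon/2$.

Let $U\subset G$ be a closed upset, and let $\Sigma_n$ be the compact set of $n$-fold sums from $\Sigma$. Then $U'=\iota(U\cap\Sigma_n)+V_+$ is a closed upset in $V$, and
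$$\mathbb P(S_n^X\in U)\le\mathbb P(\iota S_n^X\in U')\le\mathbb P\big(\iota S_n^Y-\tfrac{n\varepsilon}2\cdot1\in U'\big)\le\mathbb P(S_n^Y\in U).$$
The middle inequality is Theorem 1. For the last one, the event provides $x\in U\cap\Sigma_n$ with $t(S_n^Y-x)\ge n\varepsilon/2$ for all $t\in T$. Lemma 11 then gives $S_n^Y\ge x$, so $S_n^Y\in U$. ∎
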